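\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dX}{d_{\triangle}^{X}}
\newcommand{\dmu}{d_{\triangle}^{\mu}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Exact Growth Rate of Kernel $\varepsilon$-Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K(p,x)=g(\|p-x\|)$ be a kernel with values in $[0,1]$, and let $X\subset\R^d$ be finite. A set $Q\subset\R^d$ is an $\eps$-cover if every function $K(p,\cdot)$ is within $\eps$, on average over $X$, of some $K(q,\cdot)$ with $q\in Q$. Let $N_K(\eps)$ be the size needed in the worst case over $X$ and $d$. Phillips and Pourmahmood-Aghababa proved $N_K(\eps)\le 2^{\tilde O(1/\eps^2)}$ for a class of Lipschitz kernels, and gave a lower bound with exponent nearly $1/\eps$ for two of them.

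We close this gap, including the leading constant, with no assumption on $g$. We prove
\[
\lim_{\eps\to0}\eps^2\ln N_K(\eps)=\kappa\Lambda^2,\qquad
\kappa=\frac1{2\pi}\max_{0<c<1}\,(1-c)\ln\frac1{1-c^2}=0.0329\ldots,
\]
where $\Lambda\in[0,\infty]$ is the Lipschitz constant of $g(t)$ as a function of $\ln t$. We also characterize the kernels with dimension-independent covers. Finally, for $0<\Lambda<\infty$ and small $\eps$, we show that in every dimension $d$ the logarithm of the worst-case size is $\Theta\big(d\ln(1+\frac1{d\eps^2})\big)$.
\end{abstract}

\noindent\textbf{Keywords:} $\eps$-Cover, Kernel range space, Metric entropy, Gaussian concentration.

\section{Introduction}

A \emph{kernel range space} $(X,K)$ consists of a finite set $X\subset\R^d$ and a kernel $K(p,x)=g(\|p-x\|)$. A query $p\in\R^d$ gives each $x\in X$ the weight $K(p,x)\in[0,1]$, and two queries are compared by
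\[
\dX(p,q)=\frac1{|X|}\sum_{x\in X}|K(p,x)-K(q,x)|.
\]
A set $Q\subset\R^d$ is an \emph{$\eps$-cover} if every $p\in\R^d$ has some $q\in Q$ with $\dX(p,q)\le\eps$. Its size counts the queries that can be told apart at accuracy $\eps$. We write $N_K(\eps,d)$ for the supremum, over finite $X\subset\R^d$, of the size of a smallest $\eps$-cover, and put $N_K(\eps)=\sup_dN_K(\eps,d)$.

When $g$ is the indicator of $[0,1]$ the ranges are balls, and Haussler's theorem~\cite{Hau95} gives a bound exponential in $d$. Phillips and Pourmahmood-Aghababa~\cite{PP}, who introduced kernel $\eps$-covers, discovered that $N_K(\eps)$ is finite for the usual continuous kernels. Suppose that $g$ is $L$-Lipschitz and stays below $\eps$ beyond a critical radius $r=r(\eps)$. Suppose also that $K$ is positive definite, or meets a computability condition that bounds a certain VC-dimension. They prove
\[
\ln N_K(\eps)=O\big((Lr/\eps)^2\ln^2(Lr/\eps)\big).
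\]
For the Gaussian and Laplace kernels they give the lower bound $\ln N_K(\eps)=\Omega(\eps^{-\alpha}\ln(1/\eps))$ for each $\alpha<1$. We know of no later improvement of either bound.

\subparagraph*{Our Results.}
We allow any function $g:[0,\infty)\to[0,1]$. Rescaling distances does not change $N_K$, so we measure the regularity of $g$ on a logarithmic scale:
\[
\Lambda=\sup_{0<s<t}\frac{|g(t)-g(s)|}{\ln(t/s)},\qquad
\omega(\delta)=\sup_{0<s<t\le e^\delta s}|g(t)-g(s)|.
\]
For continuous, piecewise smooth $g$ we have $\Lambda=\sup_t t|g'(t)|$. Our main result (Theorem~\ref{thm:main}) is that every kernel satisfies
\begin{equation}\label{eq:main}
\lim_{\eps\to0}\eps^2\ln N_K(\eps)=\frac{\lambda\Lambda^2}{2\pi},
\qquad\text{where}\quad
\lambda=\max_{0<c<1}\,(1-c)\ln\frac1{1-c^2}=0.20683\ldots.
\end{equation}
For instance, the Gaussian kernel has $N_K(\eps)=\exp\big((0.0178\ldots+o(1))/\eps^2\big)$. Table~\ref{tab} lists the other kernels of~\cite{PP}.

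Two further results hold up to constant factors. The first is not asymptotic. For every kernel, all $\eps\in(0,\frac12]$ and $\delta\in(0,1]$, and an absolute constant $C$, Theorems~\ref{thm:general} and~\ref{thm:lower-general} give
\begin{equation}\label{eq:char}
\begin{aligned}
\omega(\delta)\le\eps/C&\quad\Longrightarrow\quad \ln N_K(\eps)=O\big(\delta^{-2}+\ln(1/\eps)\big),\\
\omega(\delta)>8\eps&\quad\Longrightarrow\quad \ln N_K(\eps)\ge\delta^{-2}/16.
\end{aligned}
\end{equation}
The second covers all dimensions. If $0<\Lambda<\infty$, then $\ln N_K(\eps,d)=\Theta\big(d\ln(1+\frac1{d\eps^2})\big)$ for all small $\eps$ and all $d\ge1$ (Theorem~\ref{thm:dimension}). These results concern size only; we do not study the time needed to build a cover.

\subparagraph*{Overview of Techniques.}
We first move all queries onto polynomially many spheres. On a sphere, the squared distance to a data point is an affine function of the query. After fixing $o(1/\eps^2)$ coordinates, the kernel distance is bounded by a linear expression up to $o(\eps)$. It remains to cover a Euclidean sphere by balls of a seminorm $\E|\ip{v}{\cdot}|$, with centers on the same sphere.

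We show that the Euclidean norm is asymptotically the worst such seminorm. The constant $\lambda$ then comes from counting spherical caps. To show that a random center is near a query $p$, we test a Gaussian perturbation of $p$. This alone misses $\lambda$ by less than one percent, because the error contains a part of $p$ and so is not Gaussian. To remove the loss, we consider the set $T$ of vectors that the seminorm treats like Gaussian vectors, and we give extra weight to centers far from $T$. If a noisy copy of $p$ is far from $T$, the extra weight pays for the loss. If it is close to $T$, we correct the error, and the extra weight pays for the correction.

\subparagraph*{Implications.}
By~\eqref{eq:char}, $N_K(\eps)$ is finite for every $\eps$ if and only if $t\mapsto g(e^t)$ is uniformly continuous. This includes every continuous $g$ with a limit at infinity. Rougher kernels have larger exponents: $g(t)=\max\{0,1-t\}^\alpha$ with $0<\alpha\le1$ has $\ln N_K(\eps)=\Theta(\eps^{-2/\alpha})$. For the kernels in Table~\ref{tab}, the exponential growth in $d$ stops at $d=\Theta(1/\eps^2)$.

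\subsection{Connection to Metric Entropy and Rate-Distortion Theory}

Several ingredients are classical. The centers of our spheres form a density net in the sense of Chan, Dinitz and Gupta~\cite{CDG06}. Lemma~\ref{lem:crude} is a form of the dual Sudakov inequality of Pajor and Tomczak-Jaegermann~\cite{PT86}, and its proof follows Talagrand's Gaussian shift argument~\cite[Section 3.3]{LT91}. For a positive definite kernel, applying that inequality in feature space already gives $\ln N_K(\eps)=O(1/\eps^2)$, though not the constant in~\eqref{eq:main}.

Random centers and Gaussian test points come from rate-distortion theory. Dumer, Pinsker and Prelov~\cite{DPP04} used blocks of coordinates to cover ellipsoids. The trade-off between rate $\frac12\ln\frac1{1-c^2}$ and squared error $2(1-c)$ is that of a Gaussian source whose reconstruction must have the same law; see~\cite{QSC24}. Weighting by the exponential of the squared distance to a large set is a standard form of concentration~\cite{Mau91}. The new step is to use this weight to reach the Euclidean rate for an $L_1$ seminorm (Lemma~\ref{lem:correct}).

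\section{Preliminaries: Kernels, Moduli, and Gaussian Vectors}

We write $n=|X|$, $\E_x$ for the average over $x\in X$, $\Sp^{d-1}$ for the unit sphere of $\R^d$, and $t_+=\max\{t,0\}$. Subdividing an interval gives, for $s,t,\delta>0$,
\begin{equation}\label{eq:mod}
|g(t)-g(s)|\le\omega(\delta)\big(1+|\ln(t/s)|/\delta\big).
\end{equation}
Hence $\omega(A\delta)\le(1+A)\omega(\delta)$. Since $\omega(\delta)\le\Lambda\delta$, it also follows that $\omega(\delta)/\delta\to\Lambda$ as $\delta\to0$.

\begin{table}[ht]
\small\centering
\begin{tabular}{llccc}
\toprule
Kernel & $g(t)$ & $\Lambda$ & $\eps^2\ln N_K(\eps)$ in~\cite{PP} & Limit (rounded)\\
\midrule
Gaussian & $e^{-t^2}$ & $2/e$ & $O(\ln^3(1/\eps))$ & $0.01782$\\
Laplace & $e^{-t}$ & $1/e$ & $O(\ln^4(1/\eps))$ & $0.004455$\\
Epanechnikov & $(1-t^2)_+$ & $2$ & $O(\ln^2(1/\eps))$ & $0.1317$\\
Triangle & $(1-t)_+$ & $1$ & $O(\ln^2(1/\eps))$ & $0.03292$\\
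Quartic & $(1-t^2)_+^2$ & $1$ & $O(\ln^2(1/\eps))$ & $0.03292$\\
Triweight & $(1-t^2)_+^3$ & $8/9$ & $O(\ln^2(1/\eps))$ & $0.02601$\\
Trunc.\ Gaussian, $\tau\le1/e$ & $\frac{(e^{-t^2}-\tau)_+}{1-\tau}$ & $\frac2{e(1-\tau)}$ & $O(\ln^3(1/\eps))$ & $\frac{0.01782}{(1-\tau)^2}$\\
\bottomrule
\end{tabular}
\caption{Earlier upper bounds and the limit~\eqref{eq:main}. No entry depends on the bandwidth.}
\label{tab}
\end{table}

Throughout, $Z$ is a standard Gaussian vector, and $\KL(Y\|\nu)$ is the relative entropy of the law of $Y$ with respect to $\nu$. We use three standard facts; see~\cite{BLM13} for the first two, while the third is a direct calculation.
\begin{itemize}
\item[(G1)] If $f$ is $L$-Lipschitz, then $\mathrm{Var}\,f(Z)\le L^2$, and $\Pr[f(Z)\ge\E f(Z)+Lt]\le e^{-t^2/2}$ for $t\ge0$.
\item[(G2)] For a probability measure $\nu$ and a Borel set $B$, \ $\Pr[Y\in B]\ln\frac1{\nu(B)}\le\KL(Y\|\nu)+\ln2$.
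\item[(G3)] For $m\in\R^k$, $\KL\big(m+\tau Z\,\|\,N(0,\tau^2I)\big)=\|m\|^2/(2\tau^2)$. If $V\ge\tau^2+\|m\|^2/k$, then $\KL\big(m+\tau Z\,\|\,N(0,VI)\big)\le\frac k2\ln(V/\tau^2)$.
\end{itemize}

\section{Reducing the Queries to a Few Spheres}

Fix $\eta\in(0,1/100)$. Call a point $p$ of a sphere of radius $\rho\ge0$ \emph{regular} if at most $\eta n$ points of $X$ are at distance less than $\rho/4$ from $p$. The following lemma removes the dependence on $n$, without any decay assumption on $g$.

\begin{lemma}\label{lem:spheres}
There are $O(\eta^{-5})$ spheres such that every $p\in\R^d$ satisfies $\dX(p,p')=O(\eta+\omega(\eta))$ for a regular point $p'$ of one of them. The implied constants are absolute.
\end{lemma}
\begin{proof}
\textbf{Centers.} Let $k=\lceil\eta n\rceil$. While at least $k$ points of $X$ remain, remove a $k$-subset of least diameter and make one of its points a center. This gives at most $1/\eta$ centers. Given $p$, consider its $k$ nearest points, and let $t$ be the distance to the farthest of them. The first removed subset that meets these points has diameter at most $2t$, so its center $o$ has $\|p-o\|\le3t$. Thus
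\begin{equation}\label{eq:anchor}
\|x-p\|\ge\|p-o\|/3\quad\text{for all but at most $\eta n$ points }x\in X.
\end{equation}

\textbf{Radii.} Fix a center and translate it to $0$. Sort the norms $\|x\|$ and mark every $k$-th value. An interval with no mark contains at most $\eta n$ of the norms. For each mark $m>0$, cut $(0,\infty)$ at the points $me^{j\eta}$ with $|j|\le\lceil\eta^{-2}\rceil$. This gives $O(\eta^{-3})$ intervals. Each one either has endpoints of ratio at most $e^\eta$, or avoids $(\eta m,m/\eta)$ for every mark $m$. Split each interval into classes by the value of $\lfloor g(\rho)/\eta\rfloor$, and keep one radius from each class, as well as the radius $0$. There are $O(\eta^{-5})$ spheres in all.

\textbf{Rounding.} Let $p=\rho z$ satisfy~\eqref{eq:anchor} with $o=0$, where $\|z\|=1$. If $\rho=0$, take $p'=p$. Otherwise take $p'=\rho'z$, where $\rho'$ represents the class of $\rho$.

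For an interval of the first kind, $\|p-p'\|\le2\eta\rho$. Each $x$ as in~\eqref{eq:anchor} then has $\|x-p'\|=(1+O(\eta))\|x-p\|$ and $\|x-p'\|\ge\rho'/4$.

For an interval of the second kind, all but $\eta n$ points have $\|x\|\le\eta\min\{\rho,\rho'\}$ or $\|x\|\ge\max\{\rho,\rho'\}/\eta$. In the former case the distances from $x$ to $p$ and $p'$ are within a factor $1\pm\eta$ of $\rho$ and $\rho'$, and $|g(\rho)-g(\rho')|\le\eta$. In the latter case both are within a factor $1\pm\eta$ of $\|x\|$. For either kind, $p'$ is regular and~\eqref{eq:mod} gives the claim.
\end{proof}

For a sphere of radius $\rho>0$, translated to have center $0$, and a unit vector $z$,
\begin{equation}\label{eq:linear}
\|x-\rho z\|^2=(\|x\|^2+\rho^2)\big(1-\ip{u_x}{z}\big),\qquad
u_x=\frac{2\rho x}{\|x\|^2+\rho^2},\qquad\|u_x\|\le1.
\end{equation}
If $\rho\le4\|x-\rho z\|$, then $\|x\|\le5\|x-\rho z\|$. So a regular point $\rho z$ satisfies
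\begin{equation}\label{eq:regular}
1-\ip{u_x}{z}\ge1/41\quad\text{for all but at most $\eta n$ points }x\in X.
\end{equation}

\subsection{A Bound for Every Kernel and Dimension}

\begin{lemma}\label{lem:crude}
Let $u$ be a random vector in the unit ball of $\R^d$. Every subset $A$ of the unit ball contains a $\delta$-net for the seminorm $\E|\ip{u}{\cdot}|$ of size at most $3\big(1+\frac{16}{d\delta^2}\big)^d\le3e^{16/\delta^2}$.
\end{lemma}
\begin{proof}
Let $B_z$ be the ball of radius $\delta/2$ around $z\in A$ in this seminorm. By Markov's inequality for the squared seminorm, $z+\delta Z/4\in B_z$ with probability at least $3/4$. For $\nu=N(0,(\delta^2/16+1/d)I)$, facts (G2) and (G3) give
\[
\ln\frac1{\nu(B_z)}\le\frac43\Big(\frac d2\ln\Big(1+\frac{16}{d\delta^2}\Big)+\ln2\Big).
\]
Take a maximal subset of $A$ with pairwise distances greater than $\delta$. It is a $\delta$-net, and its balls $B_z$ are disjoint.
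\end{proof}

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that, if $\eps\in(0,\frac12]$, $\delta\in(0,1]$ and $\omega(\delta)\le\eps/C$, then for every $d$,
\[
\ln N_K(\eps,d)=O\Big(d\ln\Big(1+\frac1{d\delta^2}\Big)+\ln\frac1\eps\Big)=O\Big(\frac1{\delta^2}+\ln\frac1\eps\Big).
\]
The implied constants are absolute.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:spheres} with $\eta=\min\{\delta,\eps\}/C$. By~\eqref{eq:mod}, \eqref{eq:linear} and~\eqref{eq:regular}, two regular points of one sphere satisfy
\[
\dX(\rho z,\rho z')\le2\eta+\omega(\delta)\big(1+21\,\E_x|\ip{u_x}{z-z'}|/\delta\big).
\]
On each sphere, apply Lemma~\ref{lem:crude} to the set of $z$ with $\rho z$ regular. Every query is within $O(\eta+\omega(\delta))$ of one of the resulting points, and this is at most $\eps$ if $C$ is large. The size bound follows, since $\ln(1/\delta)\le d\ln(1+\frac1{d\delta^2})$.
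\end{proof}

This already removes the logarithms and the algebraic hypotheses from the bound of~\cite{PP}.

\begin{corollary}
Let $g$ be $L$-Lipschitz with maximum $1$, and let its critical radius $r=r(\eps)$ satisfy $r(\eps/2)=O(r(\eps))$. Then $\ln N_K(\eps)=O((Lr/\eps)^2)$ for $\eps\le\frac12$.
\end{corollary}
\begin{proof}
Let $r'=r(\eps/C)=O(r)$, and note that $Lr'\ge1/2$. For $\delta=\eps/(2CLr')$ we have $\omega(\delta)\le\max\{\eps/C,\,Lr'(e^\delta-1)\}\le\eps/C$. Apply Theorem~\ref{thm:general}.
\end{proof}

\subsection{Linearizing the Kernel}

The proof above loses a constant factor. We avoid the loss by fixing a few coordinates. In the next lemma, implied constants depend only on $\Lambda$.

\begin{lemma}\label{lem:linearize}
Let $\Lambda<\infty$, let $\eps$ be small, and let $d>k=\lceil\eps^{-3/2}\rceil$. There are $e^{O(k\ln(1/\eps))}$ maps $\psi:\Sp^{d-k-1}\to\R^d$ such that every query is within $\dX$-distance $O(\eps^2)$ of the image of one of them. For each map there are vectors $v_x$ in the unit ball of $\R^{d-k}$ with $\|\E_xv_xv_x^{\mathsf T}\|_{\rm op}\le10^4\eps^{3/2}$ and
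\[
\dX(\psi(y),\psi(y'))\le\frac\Lambda2\,\E_x|\ip{v_x}{y-y'}|+O(\eps^{3/2})\qquad\text{for all }y,y'\in\Sp^{d-k-1}.
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:spheres} with $\eta=\eps^2$. A sphere of radius $0$ gives a constant map. For any other sphere, let $F$ be spanned by the top $k$ eigenvectors of $\E_xu_xu_x^{\mathsf T}$. This matrix has trace at most $1$, so
\begin{equation}\label{eq:tail}
\E_x\ip{u_x}{y}^2\le\eps^{3/2}\quad\text{for every unit vector }y\in F^\perp.
\end{equation}
Write a regular point as $\rho(m+\beta y)$, where $(m,\beta)$ is a unit vector of $F\times\R$ and $y$ is a unit vector of $F^\perp$. Round $(m,\beta)$ to a fixed $\eps^2$-net of the unit sphere of $F\times\R$, of size $e^{O(k\ln(1/\eps))}$. By~\eqref{eq:linear} and~\eqref{eq:regular}, the query moves by $O(\eps^2)$ in $\dX$, and~\eqref{eq:regular} still holds with $1/50$ in place of $1/41$.

For each net point $(m,\beta)$ that occurs, set $\psi(y)=\rho(m+\beta y)$. By~\eqref{eq:tail} and Chebyshev's inequality, $X'=\{x:1-\ip{u_x}{m}\ge1/100\}$ omits only an $O(\eps^{3/2})$ fraction of $X$. Let $\Pi$ be the projection onto $F^\perp$. Put $v_x=\beta\Pi u_x/(1-\ip{u_x}{m})$ for $x\in X'$, and $v_x=0$ otherwise. The operator norm bound follows from~\eqref{eq:tail}. For $x\in X'$,
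\[
\|x-\psi(y)\|^2=A_x\big(1-\ip{v_x}{y}\big),
\]
with $A_x>0$ independent of $y$. This is nonnegative for all unit $y$, so $\|v_x\|\le1$.

Given $y$ and $y'$, both $|\ip{v_x}{y}|$ and $|\ip{v_x}{y'}|$ are at most $1/2$ outside an $O(\eps^{3/2})$ fraction of $X$. Now use the definition of $\Lambda$ and the inequality $|\ln(1-t)+t|\le t^2$ for $|t|\le1/2$.
\end{proof}

\section{A Sharp Upper Bound on $\eps$-Cover Size}

We now solve the linear problem left by Lemma~\ref{lem:linearize}. We rescale it so that the sphere has a large radius $R$ and the allowed error is about $1$. Fix $\eta\in(0,1)$ and $C_0>0$. Let $v$ be a random vector in the unit ball of $\R^d$, and suppose that $M=\E vv^{\mathsf T}$ has $\|M\|_{\rm op}\le C_0R^{-3/2}$. Define
\[
\Phi(y)=\sqrt{\pi/2}\;\E|\ip vy|.
\]
This seminorm is $O(R^{-3/4})$-Lipschitz, and $\E\Phi(Z)\le1$. For $p\in R\,\Sp^{d-1}$ let
\[
B_p=\big\{q\in\R^d:\ \big|\|q\|-R\big|\le\sqrt R,\ \ \Phi(p-q)\le1+3\eta\big\}.
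\]
Our aim is a measure $\nu$ of total mass $e^{o(R^2)}$ such that
\begin{equation}\label{eq:goal}
\nu(B_p)\ge e^{-(\lambda+o(1))R^2}
\end{equation}
for every $p$. Asymptotic notation refers to $R\to\infty$ and is uniform in $d$, $v$ and $p$. Until Proposition~\ref{prop:sphere} we assume $d\le\lceil R^3\rceil$.

\subsection{Gaussian Test Points}

Use coordinates in which $M$ is diagonal with non-increasing entries. Divide them into consecutive \emph{blocks} of size $\lceil R^{5/4}\rceil$, the last possibly shorter. There are $O(R^{7/4})$ blocks. Let $d_j$ be the size of block $j$, and let $y_j$ be the part of a vector $y$ in that block.

Call a pair $(a,\tau)$ of positive numbers \emph{admissible} if $\tau+a^2/(2\tau)\le1$. The admissible pairs form a convex set.

\begin{lemma}\label{lem:test}
Let $(a,\tau)$ be admissible. Let $Y=p-U+AZ$, where $\|U_j\|\le a\sqrt{d_j}$ for all $j$, and $A$ is diagonal with entries in $[0,\tau]$. If $\E\|Y\|^2=R^2+O(1)$, then $Y\in B_p$ with probability $1-o(1)$.
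\end{lemma}
\begin{proof}
Each entry of $M$ in a block is at most each entry in the preceding block. Therefore
\[
\E\ip vU^2\le a^2\big(\lceil R^{5/4}\rceil\|M\|_{\rm op}+\operatorname{tr}M\big)\le a^2(1+o(1)).
\]
For a standard normal $\zeta$, the even function $t\mapsto\sqrt{\pi/2}\,\E|t+\tau\zeta|$ equals $\tau$ at $0$ and has second derivative at most $1/\tau$. So it is at most $\tau+t^2/(2\tau)$. Reducing the variance only decreases this function, and so $\E\Phi(p-Y)\le\tau+a^2/(2\tau)+o(1)\le1+o(1)$. By (G1), $\Phi(p-Y)$ has variance $o(1)$ and $\|Y\|$ has variance at most $1$. Chebyshev's inequality finishes the proof.
\end{proof}

We use two particular pairs. Put
\[
\lambda_0=0.20683,\quad\varphi(t)=\sqrt{e^{2\lambda_0t^2}-1},\quad(a_0,\tau_0)=(0.3674,\,0.9272),\quad(a_1,\tau_1)=(0.6,\,0.75),
\]
and let
\[
\sigma=R/\sqrt d,\qquad\ell=\ln(\sigma^2/\tau_0^2)-2\lambda_0\sigma^2.
\]
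Test points alone will suffice when $\ell\le0$. When $\ell>0$, which forces $\sigma>1/2$, we also use
\begin{equation}\label{eq:abcs}
a=\frac1{2\sigma},\qquad b=\sqrt{1-a^2},\qquad c=1-2a^2,\qquad s=\frac b\sigma=\sqrt{1-c^2}.
\end{equation}
The next lemma collects the elementary inequalities we need. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:numbers}
We have $\lambda_0<\lambda$, and the following hold.
\begin{itemize}
\item[(i)] For $i=0,1$, the pair $(a_i,\tau_i)$ is admissible, and $(t-a_i)_+\le\tau_i\varphi(t)$ for $t\ge0$.
\item[(ii)] $(t-a_1)_+^2\big(1+\varphi(t)^{-2}\big)\le t^2$ for $t>0$.
\item[(iii)] If $\ell>0$, then $0.728<c<0.84$ and $\sqrt\ell+\sqrt D\le0.99\,w_0$, where
\[
D=\sigma^{-2}\big(c(a_0^2+\tau_0^2)+1-2b\tau_0\big),\qquad w_0=1.5\sqrt{c-0.727}\in(0.04,\,0.51).
\]
\item[(iv)] If $\ell>0$, $0<w\le w_0$ and $|t|\le w$, then $c-t>a$ and \
$\displaystyle\frac{a^2(w^2-t^2)}{(c-t)^2-a^2}\le\frac{w^2}{(1+s)^2}$.
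\end{itemize}
\end{lemma}

\subsection{A Measure on the Centers}

Let $\nu_1$ be the sum of all product measures $\bigotimes_jN(0,V_jI_{d_j})$ in which each $V_j$ is a multiple of $R^{-8}$ in $(0,2R^2]$. Next, define
\[
F_\vartheta(y)=\E\,\Phi(y\cos\vartheta+Z\sin\vartheta),\qquad
T=\big\{y\in\sqrt d\,\Sp^{d-1}:F_\vartheta(y)\le1+\eta\text{ for all }\vartheta\in[0,\pi/2]\big\}.
\]
Let $h(y)$ be the Euclidean distance from $y$ to the compact set $T$. Let $\nu_2$ have density
\[
q\mapsto\exp\Big(\tfrac12\min\{h(q/\sigma)^2,\,d\}\Big)
\]
with respect to $N(0,\sigma^2I)$. Our measure is $\nu=\nu_1+\nu_2$. It does not depend on $p$.

\begin{lemma}\label{lem:mass}
For large $R$ the set $T$ is nonempty, and $\nu(\R^d)=e^{o(R^2)}$.
\end{lemma}
\begin{proof}
The mass of $\nu_1$ is $R^{O(R^{7/4})}$. Let $\hat Z=\sqrt d\,Z/\|Z\|$, so that $\E\|Z-\hat Z\|=O(1)$. Each $F_\vartheta$ is $o(1)$-Lipschitz, and $\E F_\vartheta(Z)=\E\Phi(Z)\le1$. By (G1), with probability $1-o(1)$ we have $F_\vartheta(\hat Z)\le1+\eta/2$ at all multiples $\vartheta$ of $\eta/6$ in $[0,\pi/2]$. As a function of $\vartheta$, $F_\vartheta(y)$ is $(F_0(y)+1)$-Lipschitz. So on this event $\hat Z\in T$.

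Thus $h(Z)=O(1)$ with probability at least $1/2$. By (G1), $\E h(Z)\le C_1$ for a constant $C_1$, and
\[
\nu_2(\R^d)\le\sum_{0\le j\le\sqrt d}e^{(j+1)^2/2}\,e^{-(j-C_1)_+^2/2}=e^{O(\sqrt d)}=e^{O(R^{3/2})}.\qedhere
\]
\end{proof}

When $\ell>0$, we measure the distance from a noisy copy of $p$ to $T$ by
\[
w(p)=d^{-1/2}\,\E h(cz+sZ)+d^{-1/4},\qquad\text{where }z=p/\sigma,\quad\|z\|=\sqrt d.
\]
The next lemma is the main step. In its proof, correcting the error costs a factor $e^{-\delta^2d/2}$, and the density of $\nu_2$ returns a factor $e^{\delta^2d/2}$.

\begin{lemma}\label{lem:correct}
If $\ell>0$ and $w(p)\le w_0$, then $p$ satisfies~\eqref{eq:goal}.
\end{lemma}
\begin{proof}
Here $d=2(1-c)R^2=\Theta(R^2)$. Let $w=w(p)$ and $\delta=w/(1+s)$. Let $Z_1,Z_2$ be independent standard Gaussian vectors in the hyperplane $H=z^\perp$. Then
\begin{equation}\label{eq:meanh}
\E h(cz\pm sZ_1)=w\sqrt d-d^{1/4}+O(1).
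\end{equation}
Define
\[
\cG=\big\{y\in H:\ \big|\|y\|-b\sqrt d\big|\le d^{1/8},\ \ \Phi(az+y)\le1+2\eta\big\}.
\]

\textbf{The cost.} We first show that
\begin{equation}\label{eq:cost}
\Pr[bZ_1\in\cG]\ge e^{-\delta^2d/2-o(d)}.
\end{equation}
By~\eqref{eq:meanh} and (G1), with probability $1-o(1)$ a nearest point $y_*\in T$ to $cz+sZ_1$ has the form
\[
y_*=(c-t')z+sZ_1+\xi,\qquad\xi\in H,\qquad t'^2d+\|\xi\|^2\le w^2d.
\]
Round $t'$ toward $0$ to a multiple of $1/d$. Some fixed value $t$ results with probability $\Omega(1/d)$. Put $\rho=a/(c-t)$ and $\bar\rho=\sqrt{1-\rho^2}$. Lemma~\ref{lem:numbers}(iv) gives $0<\rho<1$.

Condition on a value of $Z_1$ that leads to this $t$, and consider
\[
E=\rho y_*+\bar\rho Z_2=\big(a+O(1/d)\big)z+W,\qquad W=\rho sZ_1+\rho\xi+\bar\rho Z_2\in H.
\]
Since $y_*\in T$, we have $\E\|E\|^2=d+O(1)$ and $\E\Phi(E)\le1+\eta$. For the latter, note that by Jensen's inequality, adding the missing Gaussian coordinate along $z$ can only increase the mean. By (G1), $W\in\cG$ with conditional probability $1-o(1)$.

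We now remove the shift $\rho\xi$ from $W$. By (G3) and Lemma~\ref{lem:numbers}(iv), the relative entropy of this shift is
\[
\frac{\rho^2\|\xi\|^2}{2\bar\rho^2}\le\frac{a^2(w^2-t^2)}{(c-t)^2-a^2}\cdot\frac d2\le\frac{\delta^2d}2.
\]
Applying (G2) and then averaging over $Z_1$, we obtain $\Pr[\rho sZ_1+\bar\rho Z_2\in\cG]\ge e^{-\delta^2d/2-o(d)}$.

The vector $\rho sZ_1+\bar\rho Z_2$ is a centered isotropic Gaussian in $H$. Whatever its variance, its density at $y$ is at most $(2\pi e\|y\|^2/(d-1))^{-(d-1)/2}$. On $\cG$, both this bound and the density of $bZ_1$ equal $(2\pi eb^2)^{-d/2}e^{o(d)}$. This proves~\eqref{eq:cost}.

\textbf{The gain.} The quantity $h(cz-bZ_1/\sigma)=h(cz-sZ_1)$ is an $s$-Lipschitz function of $Z_1$. By (G1), for a suitable $\delta'=\delta+o(1)$, it falls $s\delta'\sqrt d$ below its mean with probability at most half of the bound in~\eqref{eq:cost}. Now use~\eqref{eq:meanh} and $w-s\delta=\delta$. We get a set $\cG'\subset\cG$ with
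\[
h(cz-y/\sigma)\ge(\delta-o(1))\sqrt d\ \ \text{ for }y\in\cG',\qquad
\mathrm{Vol}_{d-1}(\cG')\ge(2\pi eb^2)^{d/2}e^{-\delta^2d/2-o(d)}.
\]
Consider the points
\[
q=p-az-y+\theta z/\sqrt d,\qquad y\in\cG',\quad\theta\in[0,1].
\]
They form a set of volume $\mathrm{Vol}_{d-1}(\cG')$. Since $p-az=\sigma cz$ and $b=\sigma s$, they have $\|q\|=R+O(d^{1/8})$. They also have $\Phi(p-q)\le1+2\eta+o(1)$, so they lie in $B_p$. At each of them the Lebesgue density of $\nu_2$ is at least $(2\pi e\sigma^2)^{-d/2}e^{\delta^2d/2-o(d)}$. Hence
\[
\nu_2(B_p)\ge s^d\,e^{-o(d)}=\exp\Big(-R^2(1-c)\ln\frac1{1-c^2}-o(R^2)\Big)\ge e^{-(\lambda+o(1))R^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:all}
Every $p\in R\,\Sp^{d-1}$ satisfies~\eqref{eq:goal}.
\end{lemma}
\begin{proof}
Let $\sigma_j=\|p_j\|/\sqrt{d_j}$, so that $\sum_jd_j\sigma_j^2=R^2$. For $i=0,1$ put $U^i_j=\min\{1,a_i/\sigma_j\}\,p_j$. Using the same $Z$, define $Y^0$ and $Y^1$ by
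\[
Y^0_j=p_j-U^0_j+\tau_0Z_j,\qquad
Y^1_j=p_j-U^1_j+\frac{(\sigma_j-a_1)_+}{\varphi(\sigma_j)}\,Z_j.
\]
Here $Z_j$ is block $j$ of $Z$, and we set $U_j^i=Y^1_j=0$ when $\sigma_j=0$. By Lemma~\ref{lem:numbers}(i) and (ii), the noise coefficients of $Y^1$ are at most $\tau_1$, and $\E\|Y^1\|^2\le R^2$.

\textbf{Case 1: $\E\|Y^0\|^2\ge R^2$.} Some convex combination $Y$ of $Y^0$ and $Y^1$ has $\E\|Y\|^2=R^2$. Let $\alpha_j\sqrt{d_j}$ be the norm of its mean in block $j$, and let $\beta_j$ be its noise coefficient there. Lemma~\ref{lem:numbers}(i) gives $\alpha_j\le\beta_j\varphi(\sigma_j)$. Raise every $\beta_j$ below $R^{-2}$ to $R^{-2}$, which changes $\E\|Y\|^2$ by $o(1)$. Lemma~\ref{lem:test} applies with the corresponding convex combination of the two pairs. So $Y\in B_p$ with probability $1-o(1)$.

Round $\alpha_j^2+\beta_j^2$ up to a multiple $V_j$ of $R^{-8}$. By (G3), the relative entropy of $Y$ with respect to this summand of $\nu_1$ is at most
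\[
\sum_j\frac{d_j}2\Big(\ln\big(1+\varphi(\sigma_j)^2\big)+R^{-4}\Big)=\lambda_0R^2+o(1).
\]
Now (G2) gives~\eqref{eq:goal}.

\textbf{Case 2: $\E\|Y^0\|^2<R^2$.} There is $U=\theta U^0$ with $\theta\in(0,1)$ for which $Y=p-U+\tau_0Z$ has $\E\|Y\|^2=R^2$. Equivalently,
\begin{equation}\label{eq:match}
2\ip pU=\|U\|^2+\tau_0^2d.
\end{equation}
By Lemma~\ref{lem:test}, $Y\in B_p$ with probability $1-o(1)$. By (G3),
\begin{equation}\label{eq:kl}
\KL\big(Y\,\|\,N(0,\sigma^2I)\big)\le\frac d2\ln\frac{\sigma^2}{\tau_0^2}=\lambda_0R^2+\frac{\ell d}2.
\end{equation}
If $\ell\le0$, then (G2) gives~\eqref{eq:goal}, because $\nu_2\ge N(0,\sigma^2I)$. By Lemma~\ref{lem:correct}, we may therefore assume $\ell>0$ and $w(p)>w_0$.

We compare $Y$ with $\sigma(cz+sZ)=p-az+bZ$. Using $z=2ap$ and~\eqref{eq:match},
\begin{align*}
\E\|Y-\sigma(cz+sZ)\|^2&=\|U-az\|^2+(b-\tau_0)^2d\\
&=c\big(\|U\|^2+\tau_0^2d\big)+(1-2b\tau_0)d\ \le\ \sigma^2Dd.
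\end{align*}
Since $h$ is $1$-Lipschitz, Lemma~\ref{lem:numbers}(iii) gives
\[
\E h(Y/\sigma)\ge\big(w_0-\sqrt D-o(1)\big)\sqrt d\ge\big(\sqrt\ell+0.01w_0-o(1)\big)\sqrt d.
\]
So with probability $1-o(1)$, $Y$ lies in $B'=\{q\in B_p:h(q/\sigma)^2\ge\ell d\}$. By (G2) and~\eqref{eq:kl}, the $N(0,\sigma^2I)$-measure of $B'$ is at least $e^{-\lambda_0R^2-\ell d/2-o(R^2)}$. As $\ell<1$, the density defining $\nu_2$ is at least $e^{\ell d/2}$ on $B'$. This proves~\eqref{eq:goal}.
\end{proof}

\subsection{From the Measure to a Cover}

\begin{proposition}\label{prop:sphere}
In every dimension $d$, there is a set $Q\subset R\,\Sp^{d-1}$ with $\ln|Q|\le(\lambda+o(1))R^2$ such that every $p\in R\,\Sp^{d-1}$ has some $q\in Q$ with $\Phi(p-q)\le1+5\eta$.
\end{proposition}
\begin{proof}
Let $d'=\lceil R^3\rceil$. If $d>d'$, keep the first $d'-1$ coordinates of $p$, put the norm of the rest in coordinate $d'$, and set the later coordinates to $0$. The entries of $M$ from position $d'$ on are at most $R^{-3}$, so $p$ moves by $O(R^{-1/2})$ in $\Phi$. At this cost we may assume $d\le d'$.

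By Lemma~\ref{lem:crude}, the sphere contains an $\eta$-net $P$ for $\Phi$ with $|P|=e^{O(R^2)}$. By Lemmas~\ref{lem:mass} and~\ref{lem:all}, a sample from $\nu/\nu(\R^d)$ lands in any given $B_p$ with probability at least $\gamma=e^{-(\lambda+o(1))R^2}$. Draw $\lceil R^3/\gamma\rceil$ independent samples. They miss some $B_p$ with $p\in P$ with probability at most $|P|e^{-R^3}<1$.

Fix an outcome with no miss, and project the samples radially onto the sphere. A point of $B_p$ moves by $O(R^{1/2}R^{-3/4})=o(1)$ in $\Phi$. The total error is at most $1+4\eta+o(1)$.
\end{proof}

\begin{theorem}\label{thm:upper}
If $0<\Lambda<\infty$, then $\limsup_{\eps\to0}\eps^2\ln N_K(\eps)\le\lambda\Lambda^2/(2\pi)$.
\end{theorem}
\begin{proof}
For $d\le\lceil\eps^{-3/2}\rceil$, Theorem~\ref{thm:general} with $\delta=\eps/(C\Lambda)$ gives $\ln N_K(\eps,d)=o(\eps^{-2})$. For larger $d$, apply Proposition~\ref{prop:sphere} to each map $\psi$ of Lemma~\ref{lem:linearize}, with $v=v_x$ for a uniform $x\in X$ and
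\[
R=\frac{(1+6\eta)\Lambda}{\sqrt{2\pi}\,\eps}.
\]
In total there are at most $e^{(\lambda+o(1))R^2}$ points $\psi(q/R)$. Every query is within
\[
\frac\Lambda2\sqrt{\frac2\pi}\cdot\frac{1+5\eta}R+O(\eps^{3/2})=\frac{1+5\eta}{1+6\eta}\,\eps+O(\eps^{3/2})\le\eps
\]
of one of them when $\eps$ is small. Let $\eps\to0$ and then $\eta\to0$.
\end{proof}

\section{Matching Lower Bounds on $\eps$-Cover Size}

\subsection{The Leading Constant}

The hard instance spreads most of $X$ over one sphere in dimension $\Theta(1/\eps^2)$. A small part of $X$ lies on other spheres. Its role is to force the useful cover points to have the right norm, even when $g$ is not monotone.

\begin{theorem}\label{thm:lower}
If $0<\Lambda<\infty$, then $\liminf_{\eps\to0}\eps^2\ln N_K(\eps)\ge\lambda\Lambda^2/(2\pi)$.
\end{theorem}
\begin{proof}
Fix $\eta\in(0,1)$. Implied constants may depend on $g$ and $\eta$. Since $t\mapsto g(e^t)$ has Lipschitz constant $\Lambda$, there is a point of differentiability $t_0$ with $\Lambda':=t_0|g'(t_0)|\ge(1-\eta)\Lambda$. Rescale so that $t_0=\sqrt2$, and put $G(y)=g(\sqrt y)$. Then $|G'(2)|=\Lambda'/4$.

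\textbf{Detecting the norm.} We claim that there are $\beta>0$ and a finite set $J\subset(0,\infty)$ with
\begin{equation}\label{eq:detect}
\max_{y\in J}|G(y+\zeta)-G(y+1)|\ge\beta\min\{1,|\zeta-1|\}\qquad\text{for all }\zeta\ge0.
\end{equation}
For $\zeta$ near $1$, use $y=1$. For large $\zeta$, use two values with $G(y_1+1)\ne G(y_2+1)$. One of them works, because $\Lambda<\infty$ gives $G(y_1+\zeta)-G(y_2+\zeta)\to0$ as $\zeta\to\infty$. For any other $\zeta\ne1$, some $y>0$ has $G(y+\zeta)\ne G(y+1)$. Otherwise $G$ would be periodic on $(1,\infty)$, and so constant there by the same limit, contradicting $G'(2)\ne0$. Continuity and compactness now give~\eqref{eq:detect}.

\textbf{The instance.} Let $c$ attain the maximum that defines $\lambda$, and set
\[
R=\frac{(1-\eta)\Lambda'}{\sqrt{2\pi}\,\eps},\qquad d=\lfloor2(1-c)R^2\rfloor.
\]
Let $\mu$ put mass $1-\eta$ uniformly on $\Sp^{d-1}$, and mass $\eta/|J|$ uniformly on $\sqrt y\,\Sp^{d-1}$ for each $y\in J$. Define $\dmu$ by averaging over $\mu$ instead of $X$.

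There is a finite set $X$ with $|\dX-\dmu|\le\eps^2$ for all pairs of queries. Indeed, for any small $\theta>0$ we can couple $\mu$ with the uniform measure on a finite set so that points move by at most $\theta^2$, except with probability $\theta$. Such a move changes $K(q,x)$ by $O(\theta)$ unless $\|x-q\|\le\theta$. The $\mu$-measure of a ball of radius $\theta$ tends to $0$ with $\theta$, uniformly in its center.

\textbf{One point covers only a cap.} Let $\|p\|=1$ and $\dX(p,q)\le\eps$, and put $\zeta=\|q\|^2$. For $x$ uniform on $\sqrt y\,\Sp^{d-1}$, we have $\|x-q\|^2=(y+\zeta)(1-\xi)$ with $\E\xi^2\le1/d$. Hence $\E|K(q,x)-G(y+\zeta)|=O(\eps)$, and likewise for $p$. By~\eqref{eq:detect}, $|\zeta-1|=O(\eps)$.

Now let $x$ be uniform on $\Sp^{d-1}$. Both $\|x-p\|^2-2$ and $\|x-q\|^2-2$ have $L_2$ norm $O(\eps)$. Since $G$ is bounded and differentiable at $2$, for every $\eta'>0$ we have $|G(2+t)-G(2)-G'(2)t|\le\eta'|t|+O_{\eta'}(t^2)$. It follows that
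\begin{align*}
\eps+\eps^2\ \ge\ \dmu(p,q)&\ge(1-\eta)\frac{\Lambda'}4\,\E\big|\zeta-1+2\ip x{p-q}\big|-o(\eps)\\
&\ge(1-\eta)\frac{\Lambda'}2\sqrt{\frac2{\pi d}}\,\|p-q\|-o(\eps)\ =\ \frac{R\eps}{\sqrt d}\|p-q\|-o(\eps).
\end{align*}
The second line uses the symmetry $x\mapsto-x$ and $\E|x_1|\ge\sqrt{2/(\pi d)}$. Thus $\|p-q\|^2\le2(1-c)+o(1)$, and so $\ip p{q/\|q\|}\ge c-o(1)$.

Each $q$ therefore covers at most a $(1-c^2+o(1))^{d/2}$ fraction of the queries in $\Sp^{d-1}$, by the standard estimate for a cap. Every $\eps$-cover $Q$ has
\[
\ln|Q|\ge(1-o(1))\frac d2\ln\frac1{1-c^2}=(\lambda-o(1))R^2.
\]
Let $\eps\to0$ and then $\eta\to0$.
\end{proof}

\subsection{Every Kernel and Every Dimension}

The remaining bounds use a simplex, as does the lower bound in~\cite{PP}. With $k$ vertices, the distances can be varied independently over a relative range of $1/\sqrt k$.

\begin{lemma}\label{lem:cube}
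Let $0<s<t\le e^\delta s$ and $1\le k\le\delta^{-2}$. There are $x_1,\dots,x_k\in\R^{k+1}$ such that every vector in $[s,t]^k$ equals $(\|p-x_i\|)_{i\le k}$ for some $p\in\R^{k+1}$.
\end{lemma}
\begin{proof}
Let $4\rho^2=s^2+t^2$ and $x_i=\rho e_i$. For a unit vector $z$, $\|\rho z-x_i\|^2=\frac{s^2+t^2}2(1-z_i)$. Any distance in $[s,t]$ is obtained with $|z_i|\le\frac{t^2-s^2}{t^2+s^2}=\tanh\ln(t/s)\le\delta$. Since $k\delta^2\le1$, we can choose $z_{k+1}$ to make $z$ a unit vector.
\end{proof}

\begin{theorem}\label{thm:lower-general}
If $\delta\in(0,1]$ and $\omega(\delta)>8\eps$, then $\ln N_K(\eps)\ge\delta^{-2}/16$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:cube} with $k=\lfloor\delta^{-2}\rfloor$ and with $s,t$ such that $|g(t)-g(s)|>8\eps$. By Hoeffding's inequality, a Hamming ball of radius $k/4$ holds at most an $e^{-k/8}$ fraction of $\{s,t\}^k$. So there are at least $e^{k/8}$ such vectors that differ pairwise in more than $k/4$ places. The corresponding queries are more than $2\eps$ apart, and each needs its own cover point.
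\end{proof}

\begin{theorem}\label{thm:dimension}
Let $0<\Lambda<\infty$. There is $\eps_0>0$ such that for all $\eps\le\eps_0$ and all $d\ge1$,
\[
\ln N_K(\eps,d)=\Theta\Big(d\ln\Big(1+\frac1{d\eps^2}\Big)\Big).
\]
The implied constants and $\eps_0$ depend only on $K$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:general} with $\delta=\eps/(C\Lambda)$.

For the lower bound, let $1\le k\le\max\{1,d-1\}$ and apply Lemma~\ref{lem:cube} with $\delta=k^{-1/2}$. (For $k=1$ its conclusion already holds in $\R^1$.) As $g$ is continuous on $(0,\infty)$, the vectors $(K(p,x_i))_{i\le k}$ fill a cube of side $|g(t)-g(s)|$. An $\ell_1$ ball of radius $k\eps$ has volume $(2k\eps)^k/k!\le(2e\eps)^k$. Also $\omega(\delta)\ge\delta\omega(1)/2$ by~\eqref{eq:mod}. Comparing volumes,
\[
N_K(\eps,d)\ge\Big(\frac{\omega(k^{-1/2})}{2e\eps}\Big)^k\ge\Big(\frac A{\sqrt k}\Big)^k,\qquad A=\frac{\omega(1)}{4e\eps}.
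\]
For small $\eps$ we have $A\ge2$. Take $k=\min\{\max\{1,d-1\},\lfloor A^2/4\rfloor\}$. This gives $\ln N_K(\eps,d)=\Omega(d\ln(1+A^2/d))$.
\end{proof}

We can now prove~\eqref{eq:main} in full generality.

\begin{theorem}\label{thm:main}
For every $g:[0,\infty)\to[0,1]$, the kernel $K(p,x)=g(\|p-x\|)$ satisfies
\[
\lim_{\eps\to0}\eps^2\ln N_K(\eps)=\frac{\Lambda^2}{2\pi}\,\max_{0<c<1}\,(1-c)\ln\frac1{1-c^2}\ \in[0,\infty].
\]
\end{theorem}
\begin{proof}
For $0<\Lambda<\infty$, combine Theorems~\ref{thm:upper} and~\ref{thm:lower}. If $\Lambda=0$, Theorem~\ref{thm:general} with $\delta=1$ gives $\ln N_K(\eps)=O(\ln(1/\eps))$. If $\Lambda=\infty$, then for each fixed $\theta>0$ we have $\omega(\theta\eps)>8\eps$ for all small $\eps$. Theorem~\ref{thm:lower-general} then gives $\liminf\eps^2\ln N_K(\eps)\ge1/(16\theta^2)$, and we let $\theta\to0$.
\end{proof}

\begin{thebibliography}{9}

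\bibitem{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{CDG06} T.-H.~H. Chan, M.~Dinitz, and A.~Gupta. Spanners with slack. In \emph{Algorithms -- ESA 2006}. Springer, 2006.

\bibitem{DPP04} I.~Dumer, M.~S. Pinsker, and V.~V. Prelov. On coverings of ellipsoids in Euclidean spaces. \emph{IEEE Transactions on Information Theory}, 50:2348--2356, 2004.

\bibitem{Hau95} D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik-Chervonenkis dimension. \emph{Journal of Combinatorial Theory, Series A}, 69:217--232, 1995.

\bibitem{LT91} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{Mau91} B.~Maurey. Some deviation inequalities. \emph{Geometric and Functional Analysis}, 1:188--197, 1991.

\bibitem{PT86} A.~Pajor and N.~Tomczak-Jaegermann. Subspaces of small codimension of finite-dimensional Banach spaces. \emph{Proceedings of the American Mathematical Society}, 97:637--642, 1986.

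\bibitem{PP} J.~M. Phillips and H.~Pourmahmood-Aghababa. Dimension-independent kernel $\eps$-covers. \emph{Computing in Geometry and Topology}, 4(1), doi:10.57717/cgt.v4i1.48. Also arXiv:2306.16516.

\bibitem{QSC24} J.~Qian, S.~Salehkalaibar, J.~Chen, A.~Khisti, W.~Yu, W.~Shi, Y.~Ge, and W.~Tong. Rate-distortion-perception tradeoff for Gaussian vector sources. arXiv:2406.18008, 2024.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:numbers}}\label{app}

Taking $c=0.76$ in the definition of $\lambda$ gives $\lambda>0.206832>\lambda_0$.

\subparagraph*{Part (i).}
Admissibility says $a_i^2\le2\tau_i(1-\tau_i)$. This reads $0.13498\ldots\le0.13500\ldots$ for $i=0$, and $0.36\le0.375$ for $i=1$.

The function $\varphi(t)=\big(\sum_{k\ge1}(2\lambda_0)^kt^{2k}/k!\big)^{1/2}$ is convex on $[0,\infty)$, since it is the $\ell_2$ norm of a sequence of nonnegative convex functions. So it lies above its tangents. The tangent at the point where $2\lambda_0t^2=y$ is $t\mapsto(t-a(y))/\tau(y)$, with
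\[
a(y)=\frac{y-1+e^{-y}}{\sqrt{2\lambda_0y}},\qquad\tau(y)=\sqrt{\frac{e^{-y}(1-e^{-y})}{2\lambda_0y}}.
\]
At $y=0.703$ we get $a(y)<0.36736<a_0$ and $\tau(y)<0.92716<\tau_0$. At $y=1$ we get $a(y)<0.573<a_1$ and $\tau(y)<0.7499<\tau_1$.

\subparagraph*{Part (ii).}
The claim is trivial for $t\le0.6$. For $0.6\le t\le0.8$ we have $\varphi(t)^2\ge2\lambda_0t^2>0.148$, so the left side is at most $0.04(1+1/0.148)<0.36\le t^2$. For $t\ge0.8$, part (i) bounds it by $(t-0.6)^2+0.75^2\le t^2$.

\subparagraph*{Part (iii).}
The quantity $\ell$ is concave in $\sigma^2=\frac1{2(1-c)}$. Its values at $c=0.728$, $0.8$ and $0.84$ are $-0.0004\ldots$, $0.033\ldots$ and $-0.002\ldots$. So $\ell>0$ forces $0.728<c<0.84$.

On this interval $x=1/(1-c)>3.676$, and $\mathrm d\ell/\mathrm dc=x-\lambda_0x^2<0.89$. Hence $\ell\le0.89(c-0.727)$.

Next, $b=\sqrt{(1+c)/2}$. The quantity $\sigma^2D$ equals $0.00043\ldots$ at $c=0.728$. Its derivative in $c$ is $a_0^2+\tau_0^2-\tau_0/(2b)$, which lies in $(0,0.532)$. Since $\sigma^{-2}\le0.544$, we get $0<D\le0.29(c-0.727)$. Finally, $\sqrt{0.89}+\sqrt{0.29}<1.485=0.99\cdot1.5$.

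\subparagraph*{Part (iv).}
Put $B=a^2(1+s)^2$. From $0.728<c<0.84$ we get $0.54<s<0.686$. Therefore $B/(a^2+B)>0.7$, and
\[
c^2-a^2-B\ge c^2-1.922(1-c)\ge3.37(c-0.727).
\]
It follows that
\[
w_*^2:=\frac{B(c^2-a^2-B)}{a^2+B}\ge2.35(c-0.727)>w_0^2.
\]
By the choice of $w_*$, the quadratic $(c-t)^2-a^2-B(1-t^2/w_*^2)$ in $t$ has discriminant zero, so it is nonnegative. For $|t|\le w\le w_0$ this gives
\[
(c-t)^2-a^2\ge B(1-t^2/w_*^2)>0\qquad\text{and}\qquad(c-t)^2-a^2\ge B(1-t^2/w^2).
\]
Since $w_0<c$, the first inequality gives $c-t>a$. The second rearranges to the stated bound. \qed

\end{document}
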